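\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{\partial}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\Cin}{\mathop{\rm Cin}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}

\title{Exact temperature dependence of the field strength
correlation length in the dilute caloron gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bilocal field strength correlator in the dilute caloron gas is studied
analytically, with the full average over the caloron position. The correlation
length $\ell$, defined by the curvature of the correlator at the origin, is found
exactly at all temperatures and is proved to decrease monotonically. It obeys the
sharp bounds $0.9147<\ell/(\sqrt{5/3}\,\rho_*)<1$, where $\rho_*$ is the size read
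off from the peak of the topological density, as is done on the lattice. At fixed
$\rho_*$ the thermal shift of $\ell$ starts at order $T^8$, and that of the whole
correlator at order $T^4$, up to a logarithm. For small $SU(N)$ calorons of any
holonomy the correlator is obtained in closed form. The function $D_1$ does not
vanish, and confining holonomy multiplies the leading thermal correction by
$-1/N^2$. Consequences for the comparison with lattice data are discussed.
\end{abstract}

\section{Introduction}

Much of the nonperturbative structure of the gluodynamic vacuum is encoded in the
gauge invariant correlator of two field strengths, the basic object of the
stochastic vacuum model~\cite{DS}. Since it can be measured on the lattice, it
provides a test of the instanton picture~\cite{ILM}. At zero temperature the
one-instanton contribution is known as a double integral~\cite{BP,DEM,IMMMS}, and
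selfduality forces one of its two invariant functions, $D_1$, to
vanish~\cite{IMMMS}.

The finite temperature problem was addressed by Agasian and Fedorov~\cite{AF}, who
used Harrington--Shepard (HS) calorons~\cite{HS}. The parallel transporter is then
a true path ordered exponent. They evaluated the correlator numerically on the two
time slices where the ordering is trivial, and used these in place of the time
average. For the size parameter $\rho=0.3$~fm an exponential fit gave a correlation
length that falls by about $20\%$ between $T=0$ and $300$~MeV. Lattice data show
neither such a fall~\cite{DDM} nor a change of the instanton size distribution
below $T_c$~\cite{LTW}. It was concluded in~\cite{AF} that a dilute gas must have a
density far below $1$~fm$^{-4}$.

We know of no later calculation of this correlator in the caloron gas. Two related
results should be mentioned. It has long been known~\cite{GPY,KS} that near its
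center the HS caloron resembles an instanton of the smaller size
\be
\label{rhostar}
\rho_*=\frac{\rho}{\sqrt{1+\pi^2\rho^2T^2/3}} .
\ee
Also, the integral of the cubic invariant $\epsilon^{abc}F^aF^bF^c$ over the
caloron, which we shall need, was computed numerically and fitted by H\"ogl and
Moore~\cite{HM} in a study of the heavy quark determinant.

In this paper the time average is performed without approximation. We define the
correlation length $\ell$ by the curvature of the correlator at zero separation,
as in~\cite{DEM}. This definition needs no fitting interval, which matters
because the correlator turns out to change sign and to have a power tail. Our main
result is
\be
\label{main}
\frac1{\ell^2}=\frac35\left(\frac1{\rho^2}+\frac{\pi^2T^2}{3}\right)
\bigl(1+\delta(\rho T)\bigr),
\ee
where $\delta$ is given by the single integral~(\ref{quad}). We prove that it
increases strictly from $\frac4{405}(\pi\rho T)^8$ at low temperature to
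\be
\label{dinf}
\delta_\infty=\frac{120\,\zeta(3)}{\pi^2}+\frac{2\pi^2}{3}-21\approx0.1950
\ee
at high temperature. We then treat finite separations, Eqs.~(\ref{uniform})
and~(\ref{far}), so that the low temperature conclusions do not depend on how the
length is defined. As in~\cite{AF}, we work with classical fields and to first
order in the density.

\section{Chromoelectric and chromomagnetic correlators}

We absorb the coupling into the field and write $\beta=1/T$. For color vectors we
use $X\cdot Y=X^aY^a$ and $(X\times Y)^a=f^{abc}X^bY^c$, so that
$[D_\mu,D_\nu]X=F_{\mu\nu}\times X$. The correlator in the gas is the density times
\be
\label{C}
C_{ij}(z)=\int d^4y\,\Tr\left(B_i(y+z)\,\Phi\,B_j(y)\,\Phi^\dagger\right)
=\frac12\int d^4y\;B_i(y+z)\cdot U B_j(y).
\ee
Here $y\in R^3\times S^1$, $\Phi$ is the transporter along the straight segment,
and $U$ is its adjoint representative. We average over spatial orientations and
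keep the part symmetric in $i,j$, which is even in $z$. For an (anti)selfdual field
$E_i=F_{4i}=\pm B_i$, so the chromoelectric correlator is the same. For unit
topological charge $C_{ij}(0)=\frac{4\pi^2}3\delta_{ij}$. At $z_4=0$
\be
C_{ij}=C_\parallel\,\hat z_i\hat z_j+C_\perp(\delta_{ij}-\hat z_i\hat z_j),\qquad
C_\parallel=D^B+D_1^B,\quad
C_\perp=C_\parallel+z^2\frac{\dd D_1^B}{\dd z^2}.
\ee

Let us show that through order $z^2$ the correlator is $O(4)$ invariant at any
temperature and is fixed by one number,
\be
W=-\frac16\int d^4x\;\epsilon_{ijk}\,B_i\cdot(B_j\times B_k).
\ee
For $SU(2)$, $W=-\int\det B$, where $B=(B^a_i)$. At $T=0$ the relation of the
$z^2$ term to the cubic condensate is standard~\cite{NR,DEM}. It rests there on
$O(4)$ symmetry, which we now replace by selfduality.

The field transported back to $y$ is $e^{z\cdot D}B_i(y)$. Hence the second order
term of~(\ref{C}) is $-\frac14z_\mu z_\nu\int D_\mu B_i\cdot D_\nu B_j$. The
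Bianchi identities read $D_iB_i=0$ and $D_4B_i=\pm\epsilon_{ijk}D_jB_k$.
Integration by parts gives
\begin{align}
\int D_kB_i\cdot D_iB_k&=-\int B_i\cdot[D_k,D_i]B_k=6W,\nonumber\\
\int (D_4B_i)^2&=\pm\epsilon_{ijk}\int D_4B_i\cdot D_jB_k
=\mp\frac12\epsilon_{ijk}\int B_i\cdot[D_4,D_j]B_k=3W.
\end{align}
Since $(D_4B_i)^2=(D_kB_i)^2-D_kB_i\cdot D_iB_k$, it follows that
$\int(D_kB_i)^2=9W$. After the average over rotations
\be
\int D_kB_i\cdot D_lB_j=\alpha_1\delta_{kl}\delta_{ij}
+\alpha_2\delta_{ki}\delta_{lj}+\alpha_3\delta_{kj}\delta_{li}.
\ee
The three contractions give
\[
\alpha_1+3\alpha_2+\alpha_3=0,\qquad
\alpha_1+\alpha_2+3\alpha_3=2W,\qquad
3\alpha_1+\alpha_2+\alpha_3=3W .
\]
Thus $\alpha_1=W$ and $\alpha_3=-\alpha_2=W/2$, and the last two structures cancel
when contracted with $z_kz_l$. Further, $\int D_4B_i\cdot D_4B_j=W\delta_{ij}$.
The mixed term $\int D_4B_i\cdot D_kB_j$ is proportional to $\epsilon_{ikj}$ and
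drops out of the symmetric part. We obtain
\be
\label{sumrule}
C_{ij}(z)=\frac{4\pi^2}{3}\,\delta_{ij}
\left(1-\frac{\vec z^{\,2}+z_4^2}{\ell^2}\right)+O(z^4),\qquad
\frac1{\ell^2}=\frac{3W}{16\pi^2}.
\ee
This holds for any gauge group and holonomy. The same $\ell$ describes electric
and magnetic fields and all directions of $z$. For an instanton in the regular
gauge $B^a_i=-4\rho^2\delta^a_i/(x^2+\rho^2)^2$, so that $W=16\pi^2/5\rho^2$ and
$\ell=\sqrt{5/3}\,\rho$, in agreement with~\cite{DEM}.

\section{Calorons' contribution to the correlation length}

In this section lengths are measured in units of $1/2\pi T$, and
$x=(\vec r,\tau)$. The HS caloron is $A^a_\mu=-\bar\eta^a_{\mu\nu}\dd_\nu\sigma$,
where
\be
\sigma=\ln(\kappa+G),\qquad \kappa=\frac1{(2\pi\rho T)^2},\qquad
G=\frac{\sinh r}{2r(\cosh r-\cos\tau)}=\frac1{x^2}+\frac1{12}+O(x^2).
\ee
In these units $\rho_*^{-2}=\kappa+1/12$. The field strength is~\cite{AF}
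\be
\label{B}
B^a_i=-g_1\delta_{ai}+g_2\,\epsilon_{aij}\hat r_j+g_3\,\hat r_a\hat r_i .
\ee
We put $w=r+i\tau$ and $\dd=\dd/\dd w$. Since $G$ is harmonic, the functions
$g_k$ can be written as
\be
\label{bg}
u=2\dd\sigma,\qquad
b\equiv g_1-g_3=-\frac2r\,\dd_r\sigma-|u|^2,\qquad
\gamma\equiv g_1+ig_2=\frac{u^2}2-\dd u .
\ee
Then $-\det B=b|\gamma|^2$ and $B_i\cdot B_i=b^2+2|\gamma|^2$.

The key step is to write $-\det B$ as a square plus a divergence. Let
\be
v_\mu=\dd_\mu\sigma,\qquad M_{\mu\nu}=\dd_\mu\dd_\nu\sigma,\qquad s=v^2,\qquad
S_{\mu\nu}=-M_{\mu\nu}+v_\mu v_\nu-\frac s2\,\delta_{\mu\nu}.
\ee
Harmonicity of $G$ means $\tr M=-s$, so $S$ is traceless. Its nonzero components
are $S_{rr}=-b/2+g_1$, $S_{\tau\tau}=-b/2-g_1$, $S_{r\tau}=-g_2$, and $b/2$ in each
of the two angular directions. Therefore
\be
\label{Sdict}
\tr S^3=3\det B,\qquad
Q\equiv s\tr S^2-\frac43(Sv)^2=\frac23\,|bu+\gamma\bar u|^2 .
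\ee
The quantity $Q$ is, up to a positive factor, the deficit in the refined Kato
inequality for the harmonic function $G$. The use of such deficits in integral
identities is familiar from monotonicity formulas in potential
theory~\cite{Kato}. In terms of $M$ and $v$,
\begin{align}
\tr S^3&=-\tr M^3-\tfrac32s\tr M^2+\tfrac12s^3+3(Mv)^2,\nonumber\\
Q&=s\tr M^2-\tfrac23s\,vMv-\tfrac13s^3-\tfrac43(Mv)^2 .
\end{align}
The tensor $K=M^2+sM+\frac12(s^2-\tr M^2)$ is the second Newton tensor of the
Hessian $M$, and so has zero divergence. Using also $\dd_\mu s=2(Mv)_\mu$ and
$\dd_\mu M_{\mu\nu}=-\dd_\nu s$, we find
\begin{align}
\mathop{\rm div}(Kv)&=\tr M^3+\tfrac32s\tr M^2-\tfrac12s^3,\nonumber\\
\mathop{\rm div}(sMv)&=s\tr M^2-2s\,vMv+2(Mv)^2,\\
\mathop{\rm div}(s^2v)&=4s\,vMv-s^3 .\nonumber
\end{align}
Hence $\tr S^3+\frac9{10}Q=\mathop{\rm div}j$ with
$j=-Kv+\frac9{10}sMv+\frac3{10}s^2v$. By~(\ref{Sdict}) this is
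\be
\label{key}
-\det B=\frac15\,|bu+\gamma\bar u|^2-\frac13\mathop{\rm div}j .
\ee

We integrate~(\ref{key}) over $|x|>\varepsilon$. There is no flux at spatial
infinity, since $j=O(r^{-5})$. Near the center $\sigma$ differs by $O(x^4)$ from
the function $\ln(\rho_*^{-2}+x^{-2})$ of the instanton of size $\rho_*$. The two
currents $j$ thus differ by $O(1/|x|)$, and their fluxes through $|x|=\varepsilon$
differ by $O(\varepsilon^2)$. For the instanton $S\propto\hat x\hat x-\frac14$ and
$v\propto\hat x$, so $Q=0$ and the flux accounts for the whole of its $W$. It
follows that
\be
\label{W}
W=\frac{16\pi^2}{5\rho_*^2}+\frac15\int d^4x\,|bu+\gamma\bar u|^2 .
\ee

The dependence of the last integrand on $\kappa$ factorizes. Introduce
\be
c=\coth r,\quad q=\frac1{\sinh r},\quad H=c-\frac1r,\quad
\omega=\frac{\sinh(\bar w/2)}{\sinh(w/2)},\quad
\theta=\frac G{\kappa+G}.
\ee
Here $|\omega|=1$ and $\coth(w/2)=c+q\omega$. The latter relation gives
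\be
\label{om}
\dd\omega=-\tfrac12\,\omega(c+q\omega),\qquad
\re\omega=2rG\sinh r-\cosh r .
\ee
At $\kappa=0$, where the caloron becomes the BPS monopole~\cite{Rossi},
Eq.~(\ref{bg}) yields
\be
u_0=-\frac1r-q\omega,\quad b_0=\frac1{r^2}-q^2,\quad\gamma_0=-qH\omega,\quad
|u_0|^2=4G-1+H^2 .
\ee
For general $\kappa$ it yields
\be
\label{gen}
u=\theta u_0,\qquad b=\theta b_0+\theta(1-\theta)|u_0|^2,\qquad
\gamma=\theta\gamma_0-\theta(1-\theta)u_0^2 .
\ee
The terms containing $1-\theta$ cancel in $bu+\gamma\bar u$, leaving
\be
bu+\gamma\bar u=-\theta^2(X+Y\omega),\qquad
X=\frac{b_0}r-q^2H,\qquad Y=qb_0-\frac{qH}r .
\ee
Together with~(\ref{sumrule}) and~(\ref{W}) this proves~(\ref{main}), with
\be
\label{delta}
\delta=\frac{3t}{4\pi^2}\int d^4x\;\theta^4\,|X+Y\omega|^2,\qquad
t=\frac{(\pi\rho_*T)^2}3=\frac1{1+12\kappa}.
\ee

The time integral is elementary. Put $m=\sinh r/(2\kappa r)$ and $a=\cosh r+m$, so
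that $\theta=m/(a-\cos\tau)$. By Laplace's formula for the Legendre polynomials,
the time average of $\theta^k$ is
\be
I_k=\frac{m^k}{(a^2-1)^{k/2}}\,P_{k-1}\!\left(\frac a{\sqrt{a^2-1}}\right).
\ee
We use~(\ref{om}), the identity
$\theta^4G=G-\kappa(\theta+\theta^2+\theta^3+\theta^4)$, and the fact that $G$
averages to $1/2r$. The result is
\be
\label{quad}
\delta=6t\int_0^\infty\! r^2dr\Bigl[(X^2+Y^2-2XY\cosh r)\,I_4
+2XY\sinh r\,\Bigl(1-2\kappa r\sum_{k=1}^4I_k\Bigr)\Bigr].
\ee

\section{Analytical results}

\paragraph{Monotonicity and bounds.}
In~(\ref{delta}) the factor $|X+Y\omega|^2$ does not depend on $\kappa$, while $t$
and $\theta$ increase with $\rho T$ and tend to $1$. Hence $\delta$ is strictly
increasing, and
\be
\label{bounds}
0<\delta<t\,\delta_\infty,\qquad \delta_\infty=\delta|_{\kappa=0}.
\ee
By~(\ref{main}), $\ell$ decreases strictly with $T$, both at fixed $\rho$ and at
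fixed $\rho_*$.

To find $\delta_\infty$ we compute $W$ at $\kappa=0$ directly:
\be
W=8\pi^2J,\qquad J=\int_0^\infty dr\,(1-r^2q^2)\,q^2H^2,\qquad
\delta_\infty=30J-1 .
\ee
Let $\langle f\rangle$ be the finite part of $\int_0^\infty f\,dr$. All the
integrands below have even Laurent series at $r=0$, so integration by parts
produces no finite terms there. Analytic continuation of
$\int_0^\infty r^nq^2dr=2^{1-n}\Gamma(n+1)\zeta(n)$ gives
\[
\langle q^2\rangle=-1,\qquad \langle r^2q^2\rangle=\frac{\pi^2}6,\qquad
\langle q^2/r^2\rangle=\frac{2\zeta(3)}{\pi^2}.
\]
From $c'=-q^2$ we get $\langle q^2c^2\rangle=-1/3$ and $\langle q^4\rangle=2/3$.
The relations $(q^2)''=4q^2+6q^4$ and $(q^4)''=16q^4+20q^6$ then give
$\langle r^2q^4\rangle=-\frac13-\frac{\pi^2}9$ and
$\langle r^2q^6\rangle=\frac13+\frac{4\pi^2}{45}$. Therefore
\begin{align}
\langle q^2H^2\rangle&=\langle q^2c^2\rangle+2\langle q^2/r^2\rangle
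=\frac{4\zeta(3)}{\pi^2}-\frac13,\nonumber\\
\langle r^2q^4H^2\rangle&=\langle r^2(q^4+q^6)\rangle+\tfrac12\langle q^4\rangle
=\frac13-\frac{\pi^2}{45}.
\end{align}
Thus $J=4\zeta(3)/\pi^2+\pi^2/45-2/3$, which proves~(\ref{dinf}). For all $\rho$
and $T>0$,
\be
\label{window}
0.9147\ldots=\frac1{\sqrt{1+\delta_\infty}}<\frac{\ell}{\sqrt{5/3}\,\rho_*}<1 ,
\ee
and neither bound can be improved.

At low temperature the integral~(\ref{delta}) is dominated by
$|x|\sim\kappa^{-1/2}$. In this region $X\simeq r/15$, $Y\simeq-2r/45$,
$\re\omega\simeq(r^2-\tau^2)/x^2$ and $\theta\simeq1/(1+\kappa x^2)$. The angular
average of $|X+Y\omega|^2$ is $x^2/540$. Dominated convergence in the variable
$\sqrt\kappa\,x$ shows that the integral is asymptotic to $\pi^2/(1620\kappa^3)$,
so
\be
\label{T8}
\delta=\frac4{405}\,(\pi\rho T)^8\,\bigl(1+o(1)\bigr),\qquad \rho T\to0 .
\ee

These formulas can be checked against~\cite{HM}, where $W/240\pi^2$ was computed
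numerically in units $\beta=1$. The fit given there has the coefficient $0.013$
for small calorons and the limit $0.052$ for large ones. Our values are
$1/75=0.0133$ and $2\pi^2J/15=0.0524$.

\paragraph{The meaning of $\rho_*$.}
We have $0<b_0\le1/3$. Since $H'=b_0$, also $qH\le1/3$. Moreover $H<1$, which
gives $\theta(1-\theta)|u_0|^2\le4\kappa\theta^2$. Eq.~(\ref{gen}) then shows that
$|b|$ and $|\gamma|$ never exceed $4\kappa+\frac13=4/\rho_*^2$. This value is
attained at the center. The global maximum of the topological density
$B_i\cdot B_i/8\pi^2$ is therefore exactly
\be
\label{peak}
Q_{\rm peak}=\frac6{\pi^2\rho_*^4}.
\ee
This is the relation by which sizes are assigned to lattice instantons
in~\cite{LTW}.

\paragraph{Finite separations at low temperature.}
From now on we use physical units and take $z_4=0$. Let $C_0(|z|/\rho)\delta_{ij}$
be the one-instanton correlator~\cite{BP,DEM}. We show that for small $\rho T$
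\be
\label{uniform}
\sup_{\vec z}\,\bigl|C_{ij}(\vec z)-C_0(|z|/\rho_*)\,\delta_{ij}\bigr|
\lesssim(\rho T)^4\ln\frac1{\rho T},
\ee
where $\lesssim$ means inequality up to a numerical constant.

Spatial segments stay inside the slab $|\tau|\le\beta/2$. In the slab write
$G=x^{-2}+\pi^2T^2/3+h$. For $|x|\le\beta$ we have
$|\nabla^kh|\lesssim T^4|x|^{2-k}$, $k=0,1,2$. For $|x|\ge\beta$ we have
$|h|\lesssim T^2$ and $|\nabla^kh|\lesssim T|x|^{-1-k}$, $k=1,2$. Up to a constant,
$\sigma=\ln\Pi_*+\phi$, where $\Pi_*=1+\rho_*^2/x^2$ describes the instanton and
$\phi=\ln(1+\rho_*^2h/\Pi_*)$. It follows that
\be
|\nabla^k\phi|\lesssim\rho^2T^4|x|^{2-k}f(x),\qquad f=(1+T|x|)^{-3},\qquad k=1,2 .
\ee
The field $B$ is linear in $S$, and $|\nabla\ln\Pi_*|\le2/|x|$. So the deviations
from the instanton, whose quantities we mark by a star, obey
\be
|A-A_*|\lesssim\rho^2T^4|x|,\qquad |B-B_*|\lesssim\rho^2T^4f .
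\ee
Let $R$ be the distance from the center to the farther end of the segment. Both
transporters are orthogonal matrices, and $|z|\le2R$. Hence
$|U-U_*|\le\int|A-A_*|\,dl\lesssim\rho^2T^4R^2$.

The difference in~(\ref{uniform}) has four parts.
\begin{itemize}
\item The instanton integral outside the slab is
$\lesssim\int_{|\tau|>\beta/2}B_*^2\lesssim(\rho T)^4$.
\item The term quadratic in $B-B_*$ is
$\lesssim\rho^4T^8\int_{\rm slab}f^2\lesssim(\rho T)^4$.
\item The terms linear in $B-B_*$ are $\lesssim\rho^2T^4\int_{\rm slab}|B_*|$.
\item The term with $U-U_*$ obeys the same bound, because $R^2|B_*|\lesssim1$ at
the farther end.
\end{itemize}
Finally $\int_{\rm slab}|B_*|\lesssim\rho^2\ln(1/\rho T)$, which
proves~(\ref{uniform}). Any correlation length that depends smoothly on the
correlator, such as that of a nondegenerate fit on a fixed interval, is thus
independent of $T$ to this accuracy when $\rho_*$ is fixed.

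\paragraph{Small calorons with arbitrary holonomy.}
Now let $\rho\to0$ at fixed $z\ne0$ and $T$, and allow any holonomy
$L\in SU(N)$. We use the following properties of the KvBLL
solution~\cite{KvBLL,DG} in the gauge where $A\to0$ at infinity. Away from the
centers the field is, up to $O(\rho^4)$, the sum of the $O(\rho^2)$ tails of
instantons at $\tau=n\beta$, the $n$-th being rotated by $L^n$. Near a center it is
an instanton, up to relative corrections $O(\rho^2T^2)$ and a smooth field of order
$\rho^2$. For HS calorons both properties are evident from $\sigma$. The moduli
measure reduces to the instanton one~\cite{DG}, so the color orientation is
averaged with the Haar measure. By Schur's lemma this replaces the adjoint rotation
$L^n$ by the number
\be
\chi_n=\frac{|\Tr L^n|^2-1}{N^2-1}.
\ee
For HS calorons $\chi_n=1$.

We split the integral~(\ref{C}) into two balls of radius $\varepsilon$, in which
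one end of the segment is near the center, and the remainder. We take $\rho\to0$
first and then $\varepsilon\to0$.

In the remainder $U\to1$ for almost every segment. Unfolding the sum over images,
we get principal value convolutions of two instanton tails at the separations
$(\vec z,n\beta)$. The tail is $-4\rho^2O(\hat x)/x^4$, where $O$ is an orthogonal
matrix whose entries are spherical harmonics of degree two. Its Fourier transform
is a constant times $O(\hat k)$. Since $O^TO=1$, each convolution is a delta
function of the separation, and the remainder gives zero.

In the ball $|y|<\varepsilon$ the field at the distant end can be replaced by its
value at $z$. The transporter can be replaced by that of one instanton, taken along
a ray to infinity. The errors are $O(\rho^4\varepsilon)$ and
$O(\rho^6\ln\rho)$. We therefore need the integral of the transported instanton
field over a large ball.

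Take $\rho=1$ and the regular gauge. Let $p$ be the distance from the ray to the
center, and let $\sqrt{1+p^2}\cot\psi$, $0<\psi<\pi$, be the coordinate of $y$
along the ray. The transporter is a rotation by the angle $2k\psi$, where
$k=p/\sqrt{1+p^2}$, about an axis fixed by the direction of the impact parameter.
Averaging over this direction gives the factor $(1+2\cos2k\psi)/3$. So the
integral is $-\mu\delta^a_j/3$, where
\be
\mu=\int\frac{4\,d^4y}{(1+y^2)^2}\,(1+2\cos2k\psi)
=16\pi\int\frac{k^2dk}{1-k^2}\int d\psi\,\sin^2\psi\,(1+2\cos2k\psi).
\ee
This integral converges only conditionally. With a cutoff on $p$, integration over
$\psi$ and then by parts in $k$ gives
\be
16\pi\int_0^1\frac{k^2dk}{1-k^2}\left[\frac\pi2+\frac{\sin2\pi k}{2k(1-k^2)}\right]
=4\pi^2\bigl(\Cin(4\pi)-3\bigr),
\ee
where $\Cin(x)=\int_0^x(1-\cos y)\,dy/y$. For the spherical cutoff that we need,
one has to subtract the contribution of the region between the sphere and the
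cylinder,
\[
-16\pi\int_0^\pi\sin^2\psi\,(1+2\cos2\psi)\ln\sin\psi\,d\psi=2\pi^2 .
\]
Hence $\mu=4\pi^2(\Cin(4\pi)-7/2)$. In the singular gauge the integral becomes
$\frac13\mu\rho^2(\delta_{aj}-2\hat z_a\hat z_j)$.

By~(\ref{B}), the tail of the $n$-th image at the point $z$ has the radial
component $-4\rho^2/\Delta_n^2$ and the transverse diagonal components
$4\rho^2(z^2-n^2\beta^2)/\Delta_n^3$, where $\Delta_n=z^2+n^2\beta^2$. Its
antisymmetric part cancels between $n$ and $-n$. Adding the equal contributions of
the two balls, we find, up to $o(\rho^4)$,
\be
\label{far}
C_\parallel={\cal A}\rho^4\sum_{n=-\infty}^\infty\frac{\chi_n}{(z^2+n^2\beta^2)^2},
\qquad
C_\perp={\cal A}\rho^4\sum_{n=-\infty}^\infty
\chi_n\,\frac{z^2-n^2\beta^2}{(z^2+n^2\beta^2)^3},
\ee
\be
{\cal A}=\frac{16\pi^2}3\left(\Cin(4\pi)-\frac72\right)\approx-20.3 .
\ee
For HS calorons, with $\xi=\pi T|z|$, the sums give
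\begin{align}
C_\parallel&=\frac{{\cal A}\rho^4}{2z^4}
\left(\xi\coth\xi+\frac{\xi^2}{\sinh^2\xi}\right),\nonumber\\
C_\perp&=\frac{{\cal A}\rho^4}{4z^4}
\left(\xi\coth\xi+\frac{\xi^2+2\xi^3\coth\xi}{\sinh^2\xi}\right).
\label{farHS}
\end{align}
For $|z|\ll\beta$ the thermal corrections to $C_\parallel$ and $C_\perp$ are
$\pm{\cal A}\rho^4T^4\sum_{n\ne0}\chi_n/n^4$. In particular, the power of $T$
in~(\ref{uniform}) is the best possible.

\section{Discussion}

The results above change the comparison of the caloron gas with lattice data in
several ways.

\medskip\noindent
1) At fixed $\rho$ we confirm the decrease found in~\cite{AF}. For $\rho=0.3$~fm
and $T=300$~MeV one has $\rho_*/\rho=0.7705$ and $t=0.406$. Eqs.~(\ref{main})
and~(\ref{bounds}) give $0.741<\ell(T)/\ell(0)<0.771$. This is close to the $20\%$
drop of the fitted length, and nearly all of it is the factor $\rho_*/\rho$.

\medskip\noindent
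2) A compensating temperature dependence of the size distribution was rejected
in~\cite{AF} on the basis of~\cite{LTW}. By~(\ref{peak}), however, the size whose
distribution is found there to be independent of $T$ is $\rho_*$, not $\rho$. At
fixed $\rho_*=0.3$~fm and $T=300$~MeV one has $t=0.684$, and~(\ref{bounds}) shows
that $\ell$ drops by less than $6.1\%$. All calorons have the same $C_{ij}(0)$, so
$\ell^{-2}$ averages linearly over sizes. For any fixed distribution of $\rho_*$,
Eq.~(\ref{window}) then limits the drop to less than $8.6\%$. The $20\%$ effect at
fixed $\rho$ therefore does not establish the bound on the density proposed
in~\cite{AF}.

This does not show that the gas describes the lattice data. HS calorons exist only
for $\rho_*<\sqrt3/\pi T$, that is, below $363$~MeV for $\rho_*=0.3$~fm, and they
cannot represent broader peaks. The percentages above refer to $\ell$. For a
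fitted length we have only the asymptotic statement~(\ref{uniform}).

\medskip\noindent
3) It was taken in~\cite{AF} that $D_1^B=0$ for selfdual fields. The proof of this
property~\cite{IMMMS} uses $O(4)$ invariance, and at $T>0$ the property fails,
since $C_\perp\ne C_\parallel$ in~(\ref{farHS}). For $|z|\gg\beta$ these formulas
give $D^B=2D_1^B=\pi{\cal A}\rho^4T/3|z|^3$. The tail is negative, so the
correlator of a small caloron has a zero and cannot be exponential at large
distances.

\medskip\noindent
4) The effect of nontrivial holonomy was left open in~\cite{AF}. For small
calorons it is given by~(\ref{far}). The coefficient $\sum_{n\ne0}\chi_n/n^4$ of
the $T^4$ term is proportional to the one-loop gluon pressure in the background
$L$~\cite{GPY}. For the confining holonomy, $|\Tr L^n|^2$ equals $N^2$ when $N$
divides $n$ and vanishes otherwise. The coefficient is then $-1/N^2$ times its
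value at trivial holonomy. For $SU(3)$ the leading thermal correction has the
opposite sign and is nine times smaller.

\medskip
We have not obtained a closed form of the correlator for $|z|\sim\rho\sim\beta$,
nor a formula like~(\ref{W}) for KvBLL calorons of finite size. For the latter,
Eq.~(\ref{sumrule}) reduces the correlation length to the local integral $W$.
Corrections of higher order in the density also remain to be studied.

\begin{thebibliography}{99}
\bibitem{DS} H.G.~Dosch, Phys. Lett. B 190 (1987) 177;
H.G.~Dosch and Yu.A.~Simonov, Phys. Lett. B 205 (1988) 339.
\bibitem{ILM} E.V.~Shuryak, Nucl. Phys. B 203 (1982) 93;
D.I.~Diakonov and V.Yu.~Petrov, Nucl. Phys. B 245 (1984) 259.
\bibitem{BP} V.N.~Baier and Yu.F.~Pinelis, Phys. Lett. B 116 (1982) 179.
\bibitem{DEM} A.E.~Dorokhov, S.V.~Esaibegyan and S.V.~Mikhailov, hep-ph/9702417.
\bibitem{IMMMS} E.-M.~Ilgenfritz, B.V.~Martemyanov, S.V.~Molodtsov,
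M.~M\"uller-Preussker and Yu.A.~Simonov, hep-ph/9712523.
\bibitem{AF} N.O.~Agasian and S.M.~Fedorov, JETP Lett. 80 (2004) 78,
hep-ph/0405007.
\bibitem{HS} B.J.~Harrington and H.K.~Shepard, Phys. Rev. D 17 (1978) 2122.
\bibitem{DDM} M.~D'Elia, A.~Di Giacomo and E.~Meggiolaro, hep-lat/0205018.
\bibitem{LTW} B.~Lucini, M.~Teper and U.~Wenger, hep-lat/0401028.
\bibitem{GPY} D.J.~Gross, R.D.~Pisarski and L.G.~Yaffe,
Rev. Mod. Phys. 53 (1981) 43.
\bibitem{KS} C.P.~Korthals Altes and A.~Sastre, arXiv:1406.6911.
\bibitem{HM} B.~H\"ogl and G.D.~Moore, arXiv:2501.11990.
\bibitem{NR} S.N.~Nikolaev and A.V.~Radyushkin, Nucl. Phys. B 213 (1983) 285.
\bibitem{Kato} T.H.~Colding, Acta Math. 209 (2012) 229;
V.~Agostiniani and L.~Mazzieri, Calc. Var. PDE 59 (2020) 6.
\bibitem{Rossi} P.~Rossi, Nucl. Phys. B 149 (1979) 170.
\bibitem{KvBLL} T.C.~Kraan and P.~van Baal, Nucl. Phys. B 533 (1998) 627;
Phys. Lett. B 435 (1998) 389; K.~Lee and C.~Lu, hep-th/9802108.
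\bibitem{DG} D.~Diakonov and N.~Gromov, hep-th/0502132.
\end{thebibliography}

\end{document}
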